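\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\begin{document}

\title{Optimal semiclassical resolvent estimates on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best possible bound in the weighted resolvent estimate of Datchev and Shapiro for an integrable potential on the real line. We do this both uniformly up to the continuous spectrum and at each complex energy, and we construct potentials for which equality holds. The results also hold for finite measures. The proof turns the resolvent norm into a control problem for a Riccati equation, which we solve explicitly.
\end{abstract}

\maketitle

\section{Introduction}

We determine how large the weighted resolvent of
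\[
 P=-h^2\partial_x^2+V,\qquad h>0,
\]
can be, when $V$ is a real integrable function or, more generally, a finite real Borel measure on $\mathbb R$. The operator is defined by its quadratic form on $H^1(\mathbb R)$. Given a finite positive measure $m$, put
\[
 K(z)\colon L^2(m)\to L^2(m),\qquad K(z)f=(P-z)^{-1}(fm).
\]
When $m$ is a function, $\|K(z)\|=\|m^{1/2}(P-z)^{-1}m^{1/2}\|_{L^2(\mathbb R)\to L^2(\mathbb R)}$. Define an increasing bijection $\Phi$ of $[0,\infty)$ by $\Phi(0)=0$ and
\begin{equation}\label{e:phi}
 \Phi(L(\mu))=\frac1\mu,\qquad
 L(\mu)=2\int_0^{\pi/2}\frac{d\theta}{\mu+\sqrt{\cos^2\theta+\mu^2\sin^2\theta}},\qquad \mu>0.
\end{equation}

\begin{thm}\label{t:unif}
Let $|V|\le m$. Then, for all $h>0$, $E\in\mathbb R$, and $\varepsilon>0$,
\begin{equation}\label{e:unif}
 \|K(E+i\varepsilon)\|\le\Phi\left(\frac{\int m}{h\re\sqrt{E+i\varepsilon}}\right).
\end{equation}
We have $\Phi(t)\le e^{t/2}-1$, and $e^{-t/2}\Phi(t)\to e/4$ as $t\to\infty$.

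No value of $\Phi$ can be lowered: for all $t,h,E>0$ there is a bounded, compactly supported function $V=m$ with $\int m=th\sqrt E$ such that $\|K(E+i\varepsilon)\|\to\Phi(t)$ as $\varepsilon\to0^+$.
\end{thm}

In particular, if $m\in L^1(\mathbb R)$ and $E,\varepsilon>0$, then
\begin{equation}\label{e:simple}
 \|m^{1/2}(P-E-i\varepsilon)^{-1}m^{1/2}\|_{L^2(\mathbb R)\to L^2(\mathbb R)}
 \le\Phi\left(\frac{\int m}{h\sqrt E}\right)\le\exp\left(\frac{\int m}{2h\sqrt E}\right)-1.
\end{equation}
Datchev and Shapiro \cite[Theorem 1]{ds} bound the same norm by $\exp(2\int m/(h\sqrt E))$, for $E\ge2\varepsilon$. The right side of \eqref{e:simple} is less than the fourth root of their bound. Our extremal potentials depend on $h$, but little is gained by fixing the potential. For $E=1$ and $V=m=2\cdot{\bf 1}_{1<|x|<2}$, the right side of \eqref{e:simple} is $e^{2/h}-1$, and we will see that
\begin{equation}\label{e:example}
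 \liminf_{\varepsilon\to0^+}\|K(1+i\varepsilon)\|\ge\tfrac12(e^{2/h}-1),\qquad\text{when }\tan(1/h)=1.
\end{equation}

Resolvent bounds of size $e^{C/h}$ originate with Burq \cite{b1,b2}, and lower bounds of that size are in \cite{ddz}. In higher dimensions, for bounded compactly supported potentials, the bounds of \cite{kv,sh} have size $e^{Ch^{-4/3}\log(1/h)}$. On the line, Larra\'in-Hubach and Shapiro extended the results of \cite{ds} to finite measures \cite{ls1}, and then to operators with magnetic and long range terms \cite{ls2}, which we do not consider. The papers \cite{ds,ls1,ls2} use the energy method of Cardoso and Vodev \cite{cv}. They obtain the correct power of $h$ in the exponent, without identifying best constants.

We argue differently. Since $K(z)$ is complex symmetric, its norm is given by an antilinear eigenvalue problem. This observation goes back to Takagi, and Prodan, Garcia, and Putinar \cite{pgp} applied it to resolvents of Schr\"odinger operators. If $u$ is the eigenfunction, then $w=ihu'/u$ solves a Riccati equation and travels from $\sqrt z$ to the imaginary axis. We compute the least mass of $m$ needed for this. The optimization of resonances was recast as a control problem for a Riccati equation by Karabash, Koch, and Verbytskyi \cite{kkv}; for earlier general bounds on resonances see Harrell \cite{ha}.

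The same approach gives the best bound at every energy off $[0,\infty)$. Since $K(\bar z)=K(z)^*$, it suffices to consider $\im z\ge0$. For $M>0$, let
\[
 \mathcal N(z,M)=\sup\Big\{\|K(z)\|\;:\;|V|\le m,\ \int m\le hM\Big\}.
\]

\begin{thm}\label{t:fixed}
Let $z=E+i\varepsilon=k^2$, where $k=a+ib$, $a\ge0$, and $b>0$.
\begin{enumerate}
\item[(i)] If $M\le2b$ and $2k\ne iM$, then $\mathcal N(z,M)=M/|2k-iM|$.
\item[(ii)] If $M>2b$ and $a>0$, then $\mathcal N(z,M)=1/\mu$, where $\mu$ is the unique number in $(0,a/b)$ with
\begin{equation}\label{e:fixed}
 \frac M2=\frac{\mu b}{\mu+\sin\omega_0}
 +\int_0^{\omega_0}\frac{\sqrt{(E\sin\omega+\varepsilon\cos\omega)(2\mu+(1+\mu^2)\sin\omega)}}{(\mu+\sin\omega)^2}\,d\omega.
\end{equation}
Here $\omega_0\in(0,\pi/2)$ is defined by $a\cos\omega_0=b(\mu+\sin\omega_0)$.
\end{enumerate}
In both cases the supremum is attained by a pair of compactly supported measures.
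\end{thm}

In the only remaining case, $a=0$ and $M\ge2b$, there is no bound, because $z$ is an eigenvalue for $V=-2bh\delta_0$. The extremal potential in (i) is a negative point mass, and in (ii) it is a negative point mass at the center of a positive barrier. By the Lemma in \S\ref{s:unif}, the supremum is unchanged if $V$ and $m$ are required to lie in $C_c^\infty(\mathbb R)$. When $V=0$, the corresponding sharp bound is $M/(2|k|)$, which underlies the eigenvalue estimate of Abramov, Aslanyan, and Davies \cite{aad}; see \cite{fls} for the half-line.

Our last result allows a weight unrelated to the potential.

\begin{thm}\label{t:agmon}
Let $V$ be a finite real measure, let $m$ be a finite positive measure, and let $h,E,\varepsilon>0$. For any smooth $\alpha>0$ which equals $\sqrt E$ outside a compact set,
\begin{equation}\label{e:alpha}
 \|K(E+i\varepsilon)\|\le\left(\int\frac m{2h\alpha}\right)
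 \exp\left(\int\frac{|V-E+\alpha^2|}{2h\alpha}+\int\frac{|\alpha'|}{2\alpha}\right).
\end{equation}
If $V\in L^1(\mathbb R)$, and $V$, $m$, and $E$ are independent of $h$, then
\begin{equation}\label{e:agmon}
 \limsup_{h\to0^+}\,h\log\sup_{\varepsilon>0}\|K(E+i\varepsilon)\|\le\int(V-E)_+^{1/2}.
\end{equation}
\end{thm}

With $\alpha\equiv\sqrt E$, the exponent in \eqref{e:alpha} is $\int|V|/(2h\sqrt E)$, which is half of the corresponding exponent in \cite[Corollary 1.4]{ls1}. This quantity also occurs in Visser's bound on the transmission coefficient at real energies \cite{vi}, and $\alpha$ plays the role of the derivative of his auxiliary phase. The example \eqref{e:example} gives equality in \eqref{e:agmon}.

We prove the upper bounds of Theorems \ref{t:unif} and \ref{t:agmon} in \S\ref{s:unif}, and those of Theorem \ref{t:fixed} in \S\ref{s:fixed}. In \S\ref{s:extremal} we construct the extremal potentials and verify \eqref{e:example}. The substitution $x=hy$ preserves $\|K(z)\|$ and divides the masses of $V$ and $m$ by $h$, so in all proofs we take $h=1$. Square roots are principal.

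\section{Uniform resolvent estimates}\label{s:unif}

All of our upper bounds rest on the following reduction.

\begin{thm}\label{t:riccati}
Let $V,m\in C_c^\infty(\mathbb R)$ be real, with $m\ge0$. Let $\im z>0$, suppose $K(z)\neq0$, and put $\mu=1/\|K(z)\|$. Then there are real numbers $x_-\le x_+$ and a smooth function $w$ on $(-\infty,x_-)$ such that
\begin{equation}\label{e:riccati}
 w'=i(w^2-z+V)+g,\qquad |g|=\mu m,\qquad \re w>0,
\end{equation}
with $w=\sqrt z$ near $-\infty$ and $\re w\to0$ as $x\to x_-$. Such a function also exists when $V(x)$, $m(x)$, $x_-$ are replaced by $V(-x)$, $m(-x)$, $-x_+$.
\end{thm}

The smoothness assumption is harmless, by the next lemma. Let $\phi_n\ge0$ be smooth, supported in $[-1/n,1/n]$, and of integral one. For a finite measure $\nu$, put $\nu_n=({\bf 1}_{[-n,n]}\nu)*\phi_n$. Note that $\int m_n\le\int m$, and that $|V|\le m$ implies $|V_n|\le m_n$.

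\begin{lem}
If $z$ is not in the spectrum of $P$, and $K_n$ is defined using $V_n$ and $m_n$, then $\|K_n(z)\|\to\|K(z)\|$.
\end{lem}

\begin{proof}[Proof of Lemma]
Products of two functions from the unit ball of $H^1$ are uniformly bounded and uniformly H\"older continuous. Hence $V_n\to V$ and $m_n\to m$ in norm as operators $H^1\to H^{-1}$, and so $(P_n-z)^{-1}\to(P-z)^{-1}$ in norm as operators $H^{-1}\to H^1$. Let $\Lambda=(1-\partial_x^2)^{1/2}$ and $R=\Lambda(P-z)^{-1}\Lambda$, and let $J$ be $\Lambda^{-1}$ regarded as a map $L^2(\mathbb R)\to L^2(m)$. Then $K(z)=JRJ^*$, and $B=J^*J=\Lambda^{-1}m\Lambda^{-1}$. The polar decomposition of $J$ gives $\|K(z)\|=\|B^{1/2}RB^{1/2}\|$, which is norm continuous in $B$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:riccati}]
The operator $K=K(z)$ is compact, and $K^*f=\overline{K\bar f}$ because $P$ is real and self-adjoint. Thus the antilinear map $Af=\mu\overline{Kf}$ obeys $A^2=\mu^2K^*K$, and there is $f_0\ne0$ with $A^2f_0=f_0$. Let $f=f_0+Af_0$ if this is nonzero, and let $f=if_0$ otherwise. Then $Af=f$, so $u=(P-z)^{-1}(fm)$ is a nonzero $H^1$ solution of
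\[
 -u''+(V-z)u=\mu m\bar u.
\]
This is a real-linear differential equation with smooth coefficients. Hence $u$ is smooth, $u$ and $u'$ have no common zero, and $u$ is a nonzero multiple of $e^{\pm i\sqrt z\,x}$ near $\pm\infty$.

It follows that $\re(iu'\bar u)$ is positive near $-\infty$ and negative near $+\infty$. Let $x_-$ and $x_+$ be its first and last zeros. On $(-\infty,x_-)$, the function $w=iu'/u$ obeys \eqref{e:riccati} with $g=-i\mu m\bar u/u$. If $u(x_-)\ne0$, then $\re w\to0$ at $x_-$ by continuity. If $u(x_-)=0$, then also $u''(x_-)=0$, so $w=i/(x-x_-)+O(|x-x_-|)$, and again $\re w\to0$. For the last assertion, use $u(-x)$ in place of $u(x)$.
\end{proof}

To use \eqref{e:riccati}, we map the right half plane to the unit disk. Let $k=a+ib$ be a smooth function of $x$, with $a,b>0$ and $\im k^2=\im z$, and with $k=\sqrt z$ outside a compact set. Put
\[
 W=V-z+k^2,\qquad \zeta=\frac{w-k}{w+\bar k}=\rho e^{i\chi},\qquad \theta=2\arctan\rho,
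\]
where $\rho=|\zeta|$. Then $W$ is real, and $\theta$ is locally Lipschitz and vanishes near $-\infty$. Since $1-\rho^2=4a\re w/|w+\bar k|^2$, we have $\theta<\pi/2$, and $\theta\to\pi/2$ as $x\to x_-$. Using $1-\zeta=2a/(w+\bar k)$, we can write \eqref{e:riccati} as
\begin{equation}\label{e:zeta}
 \zeta'=2ia\zeta-2b\zeta(1-\zeta)+\frac{(1-\zeta)^2(iW+g)}{2a}-\frac{(1-\zeta)(k'+\zeta\bar k')}{2a}.
\end{equation}
Where $\zeta\ne0$ we have $\rho'=\re(e^{-i\chi}\zeta')$. The first two terms of \eqref{e:zeta} contribute $-2b\rho\re(1-\zeta)\le0$ to this, so
\[
 2a\rho'\le(1-\rho^2)W\sin\chi+\mu m(1+\rho^2-2\rho\cos\chi)-(1-\rho^2)\re(k'e^{-i\chi}).
\]
Dividing by $1+\rho^2$, we obtain
\begin{equation}\label{e:theta}
 a\theta'\le W\cos\theta\sin\chi+\mu m(1-\sin\theta\cos\chi)+|k'|\cos\theta.
\end{equation}
On the set where $\zeta=0$ we take $\chi=0$. There $\theta'=0$ almost everywhere, so \eqref{e:theta} holds almost everywhere on $(-\infty,x_-)$.

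\begin{proof}[Proof of Theorem \ref{t:unif}, apart from optimality]
By the Lemma, we may assume that Theorem \ref{t:riccati} applies. Take $k\equiv\sqrt z$, so that $W=V$. By Cauchy--Schwarz, \eqref{e:theta} gives
\begin{equation}\label{e:delta}
 a\theta'\le m(\mu+\Delta),\qquad \Delta=\Delta(\theta)=\sqrt{\cos^2\theta+\mu^2\sin^2\theta}.
\end{equation}
Hence $\int_{-\infty}^{x_-}m\ge aL(\mu)/2$. By reflection, $\int_{x_+}^\infty m\ge aL(\mu)/2$ as well. Adding these gives $L(\mu)\le a^{-1}\int m$, which is \eqref{e:unif}.

To estimate $\Phi$, let
\begin{equation}\label{e:tau}
 \tau=\frac{\cos\theta}{1+\sin\theta},\qquad\text{so that}\qquad d\tau=-\frac{d\theta}{1+\sin\theta}.
\end{equation}
From $\Delta\le\cos\theta+\mu\sin\theta$ we get $L(\mu)\ge2\int_0^1(\mu+\tau)^{-1}d\tau=2\log(1+1/\mu)$. This says that $\Phi(t)\le e^{t/2}-1$.

Finally, put $s=\pi/2-\theta$ in \eqref{e:phi} and let $\mu\to0$. For $s\le\sqrt\mu$ we have $\Delta=(1+O(\mu))\sqrt{\mu^2+s^2}$, and for $s\ge\sqrt\mu$ we have $(\mu+\Delta)^{-1}=1/\sin s+O(\mu/s^2)$. Thus
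\[
 \frac{L(\mu)}2=\int_0^{\sqrt\mu}\frac{ds}{\mu+\sqrt{\mu^2+s^2}}+\int_{\sqrt\mu}^{\pi/2}\frac{ds}{\sin s}+o(1)
 =\left(\log\frac2{\sqrt\mu}-1\right)+\log\frac2{\sqrt\mu}+o(1),
\]
which gives $e^{-t/2}\Phi(t)\to e/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:agmon}]
Since $E-\alpha^2\in C_c^\infty$, and $1/\alpha$ is bounded and uniformly continuous,
\[
 \int\frac{m_n}\alpha\to\int\frac m\alpha,\qquad
 \limsup_{n\to\infty}\int\frac{|V_n-E+\alpha^2|}\alpha\le\int\frac{|V-E+\alpha^2|}\alpha.
\]
So, in proving \eqref{e:alpha}, we may again assume that Theorem \ref{t:riccati} applies. Take $k=\sqrt{\alpha^2+i\varepsilon}$. Then $a\ge\alpha$, $|k'|\le|\alpha'|$, and $W=V-E+\alpha^2$. By \eqref{e:theta} and \eqref{e:tau},
\[
 -\tau'\le\frac{\mu m}\alpha+G\tau,\qquad G=\frac{|W|+|\alpha'|}\alpha.
\]
As $\tau$ goes from $1$ to $0$ on $(-\infty,x_-)$, this implies
\[
 1\le\mu\left(\int_{-\infty}^{x_-}\frac m\alpha\right)\exp\int_{-\infty}^{x_-}G.
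\]
Multiply by the same inequality for $(x_+,\infty)$, take square roots, and apply the arithmetic--geometric mean inequality to the two integrals of $m/\alpha$. This proves \eqref{e:alpha}.

For \eqref{e:agmon}, it is enough to show that the infimum of $I(\alpha)=\int|V-E+\alpha^2|/(2\alpha)$ over admissible $\alpha$ is at most $\int(V-E)_+^{1/2}$. Let $n$ be large, and put
\[
 \alpha_n=\min\{n,\max\{1/n,|V-E|^{1/2}\}\}\ \text{ on }[-n,n],\qquad \alpha_n=\sqrt E\ \text{ elsewhere}.
\]
Outside $[-n,n]$ the integrand of $I(\alpha_n)$ is $|V|/(2\sqrt E)$. On $[-n,n]$ it equals $(V-E)_+^{1/2}$, except where $|V-E|<n^{-2}$ or $|V-E|>n^2$, and at those points it is at most $C_E|V|/n$. Hence $\limsup I(\alpha_n)\le\int(V-E)_+^{1/2}$. For fixed $n$, mollifications of $\alpha_n$ are admissible, and their values of $I$ tend to $I(\alpha_n)$ by dominated convergence.
\end{proof}

\section{Fixed energy estimates}\label{s:fixed}

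Fix $z=k^2$, where $k=a+ib$ is now a constant with $a,b>0$. In deriving \eqref{e:theta} we discarded the term containing $b$. To avoid this loss, we replace $\theta$ by a function $\xi$ adapted to the vector field
\[
 X(w)=i(w^2-z),\qquad w=q+ip,\quad q>0.
\]
Consider the sets
\[
 \mathcal A=\{q>0,\ pq\ge ab\}\setminus\{k\},\qquad
 \mathcal B=\{q>0,\ p\ge b,\ pq\le ab\}\setminus\{k\}.
\]
They meet along the curve $\mathcal C=\{q+iab/q:0<q<a\}$, and their union contains $\{q>0,\ p\ge b\}\setminus\{k\}$. On $\mathcal A$ we write
\[
 z-w^2=re^{-i\omega},\qquad r>0,\quad0\le\omega\le\pi.
\]
Then $\omega=0$ exactly on $\mathcal C$. With a dot denoting the derivative along $X$, we have
\begin{equation}\label{e:flow}
 \dot q=-r\sin\omega,\qquad\dot p=-r\cos\omega,\qquad\dot r=-2pr,\qquad\dot\omega=-2q.
\end{equation}

Since $\dot\omega<0$, a forward orbit can leave $\mathcal A$ only through $\mathcal C$. While it is in $\mathcal A$ it is bounded, because $r$ decreases, and so $q\ge ab/p$ is bounded away from zero. Hence it reaches $\mathcal C$ in finite time, and does so transversally. For $w\in\mathcal A$, let $\xi(w)\in(0,a)$ be the real part of the point where the orbit of $w$ reaches $\mathcal C$. This is a smooth function on $\mathcal A$. The value of $r$ at that point is
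\[
 \kappa(\xi)=(a^2-\xi^2)(b^2+\xi^2)/\xi^2,
\]
and \eqref{e:flow} shows that $\xi\le q$ and $\kappa(\xi)\le r$ on $\mathcal A$.

The one-form $\re(dw/(z-w^2))$ is closed and annihilates $X$. It is therefore the pullback, along the orbits, of its restriction to $\mathcal C$, which is $d\xi/\kappa(\xi)$. In other words,
\begin{equation}\label{e:dxi}
 d\xi=\kappa(\xi)\re\frac{dw}{z-w^2}=\frac{\kappa(\xi)}r\re(e^{i\omega}dw)\qquad\text{on }\mathcal A.
\end{equation}
At points of $\mathcal C$ the right side is $dq$. So, setting $\xi=q$ on $\mathcal B$, we obtain a $C^1$ function on $\mathcal A\cup\mathcal B$. It obeys $0<\xi\le q$ and $\xi<a$, and it tends to $a$ as $w\to k$.

For $\mu>0$ and $0<\xi<a$, define
\begin{equation}\label{e:psi}
 \Psi(\xi)=\kappa(\xi)\sup\frac{\mu+\sin\omega}r,\qquad T(\mu)=\int_0^a\frac{d\xi}{\Psi(\xi)},
\end{equation}
where the supremum is over the orbit in $\mathcal A$ labeled by $\xi$. Let us locate this supremum. By \eqref{e:flow}, the derivative of $(\mu+\sin\omega)/r$ along $X$ is $2D/r$, where
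\[
 D=p(\mu+\sin\omega)-q\cos\omega.
\]
At a zero of $D$ we have $\omega<\pi/2$, and so
\begin{equation}\label{e:ddot}
 \dot D=-\mu r\cos\omega-2q(p\cos\omega+q\sin\omega)<0.
\end{equation}
Thus $D$ has at most one zero on each orbit, where it passes from positive to negative values. On $\mathcal C$ we have $D=(\xi_1^2-\xi^2)/\xi$, with $\xi_1=\sqrt{\mu ab}$.

If $\xi\le\xi_1$, the supremum is therefore attained on $\mathcal C$, and $\Psi(\xi)=\mu$. If $\xi>\xi_1$, follow the orbit backward from $\mathcal C$. As long as $D<0$, we have $\omega<\pi/2$ and $d\log r/d\omega=p/q<1/\mu$, whence
\begin{equation}\label{e:rbound}
 r\le e^{\pi/(2\mu)}\kappa(\xi).
\end{equation}
Meanwhile $\omega$ increases at the rate $2q\ge2\xi$. So we arrive at a zero $\gamma(\xi)$ of $D$, and the supremum is attained there. When $\xi_1<a$, the implicit function theorem and \eqref{e:ddot} show that $\gamma$ is smooth on $[\xi_1,a)$, with $\gamma(\xi_1)\in\mathcal C$. By \eqref{e:rbound}, $\gamma(\xi)\to k$ as $\xi\to a$.

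It follows that $\Psi$ is continuous in $\xi$. Also $\Psi\ge\mu$, and $\Psi$ is strictly increasing and Lipschitz in $\mu$, since $0<\kappa/r\le1$. We have $T(\mu)=a/\mu$ for $\mu\ge a/b$, and $T(\mu)\ge\xi_1/\mu=\sqrt{ab/\mu}$ for $\mu<a/b$. Hence $T$ is a continuous decreasing bijection of $(0,\infty)$, and $T(a/b)=b$.

\begin{thm}\label{t:T}
If $|V|\le m$ and $\int m\le2T(\mu)$, then $\|K(z)\|\le1/\mu$.
\end{thm}

\begin{proof}
By the Lemma and the monotonicity of $T$, it suffices to show that $\int_{-\infty}^{x_-}m\ge T(\mu)$ in the setting of Theorem \ref{t:riccati}, where $\mu=1/\|K(z)\|$. The same bound on $(x_+,\infty)$ then follows by reflection.

Let $x_0<x_-$ be the last point where $w=k$. On $(x_0,x_-)$, fold the curve $w=q+ip$ across the line $p=b$ by putting
\[
 \tilde w=q+i(b+|p-b|)\in\mathcal A\cup\mathcal B.
\]
This curve is locally Lipschitz. Where $p<b$ we have $\tilde w-k=\overline{w-k}$, and consequently $\overline{X(w)}=Y(\tilde w)$, where
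\[
 Y(w)=-X(w)+4b(k-w).
\]
So, at almost every $x$, the derivative $\tilde w'$ is either $X(\tilde w)+iV+g$ or $Y(\tilde w)-iV+\bar g$.

Neither $X$ nor $Y$ decreases $\xi$. Indeed, on $\mathcal A$, \eqref{e:dxi} gives
\[
 d\xi(X)=0,\qquad d\xi(Y)=4b\,\kappa(\xi)\re\frac1{k+w}>0.
\]
On $\mathcal B$, where $q\le a$, we have
\[
 d\xi(X)=2(ab-pq)\ge0,\qquad d\xi(Y)=2q(p-b)+2b(a-q)\ge0.
\]
The terms $iV+g$ and $-iV+\bar g$ change $\xi$ at a rate of at most $\kappa r^{-1}(|V|\sin\omega+\mu m)$ on $\mathcal A$, and at most $\mu m$ on $\mathcal B$. Both rates are bounded by $m\Psi(\xi)$. Therefore
\[
 -\frac d{dx}\xi(\tilde w)\le m\,\Psi(\xi(\tilde w))\qquad\text{almost everywhere on }(x_0,x_-).
\]
Now $\xi(\tilde w)\to a$ at $x_0$, and $\xi(\tilde w)\le\re w\to0$ at $x_-$. Dividing by $\Psi$ and integrating gives $\int_{x_0}^{x_-}m\ge T(\mu)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t:fixed}]
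For (ii), by Theorem \ref{t:T} we need only check that $T(\mu)$ equals the right side of \eqref{e:fixed} when $\mu<a/b$. On the curve $\Gamma=\gamma([\xi_1,a))$, the equation $D=0$ says that
\begin{equation}\label{e:gamma}
 w=c(\mu+ie^{-i\omega})\quad\text{for some }c>0.
\end{equation}
Since $e^{i\omega}(z-w^2)$ is real, $c$ is determined by
\begin{equation}\label{e:c}
 c^2S=\im(e^{i\omega}w^2)=E\sin\omega+\varepsilon\cos\omega,\qquad S=2\mu+(1+\mu^2)\sin\omega.
\end{equation}
Thus $\omega$ determines the point of $\Gamma$, and so it is a strictly monotone function of $\xi$. It starts from $0$ at
\[
 \gamma(\xi_1)=c_1(\mu+i),\qquad c_1=\xi_1/\mu.
\]
Letting $w\to k$ in the equation $D=0$ shows that $\omega\to\omega_0$ as $\xi\to a$.

Put $y=e^{i\omega}/(\mu+\sin\omega)$. By \eqref{e:dxi} and \eqref{e:psi}, $T(\mu)=c_1+\re\int_\Gamma y\,dw$. By \eqref{e:gamma} and \eqref{e:c},
\[
 \re(yw)=\frac{\mu p}{\mu+\sin\omega},\qquad
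 \frac{dy}{d\omega}=\frac{ie^{i\omega}w}{c(\mu+\sin\omega)^2},\qquad
 -\re\left(w\frac{dy}{d\omega}\right)=\frac{cS}{(\mu+\sin\omega)^2}.
\]
Integrate by parts. The boundary term at $\omega=0$ cancels $c_1$, and what remains is the right side of \eqref{e:fixed}.

For (i), fix $|V|\le m$ with $\int m\le M$, and let $k$ vary in the half plane $\im k\ge M/2$. Let $K_0$ be the operator $K$ with the same weight and zero potential. Its kernel is $ie^{ik|x-y|}/(2k)$, so $\|K_0(k^2)\|\le M/(2|k|)$. Write $V=vm$ with $|v|\le1$. If $2|k|>M$, then $k^2$ is not an eigenvalue of $P$, since an eigenfunction would obey $u=-K_0vu$. The identity $K=K_0-K_0vK$ then gives $\|K(k^2)\|\le M/(2|k|-M)$.

The negative spectrum of $P$ is discrete, so $K(k^2)$ has at most a simple pole at $k=iM/2$. Hence
\[
 F(k)=(2k-iM)K(k^2)
\]
is holomorphic near the closed half plane, and bounded on it. On the boundary line we have $M=2b=2T(a/b)$ when $a>0$, so Theorem \ref{t:T} gives $\|F(k)\|\le2a\cdot b/a=M$. The same bound holds for $a<0$ by taking adjoints, and for $a=0$ by continuity. By the Phragm\'en--Lindel\"of principle, $\|F\|\le M$ on the whole half plane.
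\end{proof}

\section{Extremal potentials}\label{s:extremal}

It remains to produce cases of equality. We will choose $w$ on $(-\infty,0]$ so that nothing is lost in the estimates above, and then define an even function $u$ by
\begin{equation}\label{e:u}
 u(x)=\exp\left(-i\int_0^xw\right),\qquad x\le0.
\end{equation}
If $w'=i(w^2-z+V)+g$ for $x<0$, then $(P-z)u=igu$ there.

\begin{proof}[Proof of optimality in Theorem \ref{t:fixed}]
For (i), take $m=-V=M\delta_0$. Then $K_0$ is the number $iM/(2k)$, and $K=K_0/(1-K_0)=iM/(2k-iM)$.

For (ii), let $2T(\mu)=M$, so that $\mu<a/b$. Along $\Gamma$, consider the vector $Z=i-\mu e^{-i\omega}$. By \eqref{e:gamma}, $e^{i\omega}Z=-\bar w/c$. Since $d\omega=2r^{-1}\im(e^{i\omega}w\,dw)$, we find
\[
 d\omega(Z)=0,\qquad
 dD(Z)=(\mu+\sin\omega)(1+\mu\sin\omega)+\mu\cos^2\omega=S,\qquad
 d\xi(Z)=-\Psi(\xi).
\]
By \eqref{e:ddot} and \eqref{e:rbound}, the function $\lambda=-dD(X)/S$ is positive and bounded on $\Gamma$. The vector field $X+\lambda Z$ is tangent to $\Gamma$, and along it
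\[
 \xi'=-\lambda\Psi(\xi)<0,\qquad\omega'=-2q\le-2\xi_1.
\]
It therefore has an integral curve $w(x)$, defined on a bounded interval $-\ell<x\le0$, which runs through $\Gamma$ from $k$ to $w(0)=c_1(\mu+i)$.

Put $w=k$ and $\lambda=0$ for $x\le-\ell$. Regard $\lambda$ and $\omega$ as even functions of $x$, and let
\[
 m=\lambda+2c_1\delta_0,\qquad V=\lambda-2c_1\delta_0.
\]
Then $|V|=m$ and $\int m=2c_1+2\int_{\xi_1}^ad\xi/\Psi=2T(\mu)=M$. The function \eqref{e:u} lies in $H^1$, with $u(0)=1$ and $u'(0^-)=-u'(0^+)=c_1(1-i\mu)$. Since $g=-\mu\lambda e^{-i\omega}$ and $\omega(0)=0$, we obtain
\[
 (P-z)u=-i\mu e^{-i\omega}\lambda u-2i\mu c_1\delta_0=fm,\qquad f=-i\mu e^{-i\omega}u.
\]
Thus $K(z)f=u$, with $|f|=\mu|u|$ on the support of $m$. Hence $\|K(z)\|\ge1/\mu$.
\end{proof}

At real energies we use the following observation. Suppose that $V=m$ is bounded and compactly supported, that $(P-1)u=fm$ with $0\ne f\in L^2(m)$, and that $u$ is a multiple of $e^{i|x|}$ for large $|x|$. Then
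\begin{equation}\label{e:liminf}
 \liminf_{\varepsilon\to0^+}\|K(1+i\varepsilon)\|\ge\|u\|_{L^2(m)}/\|f\|_{L^2(m)}.
\end{equation}
Indeed, $u$ is the convolution of $(f-u)m$ with $ie^{i|x|}/2$. So the functions $u_\varepsilon=K_0(1+i\varepsilon)(f-u)$ tend to $u$ in $L^2(m)$, and they obey $u_\varepsilon=K(1+i\varepsilon)(f-u+u_\varepsilon)$.

\begin{proof}[Proof of optimality in Theorem \ref{t:unif}]
After dividing $P$ and $m$ by $E$ and rescaling $x$, we may assume $E=h=1$. Choose $\mu$ with $L(\mu)=t$, and let $\Delta$ be as in \eqref{e:delta}. Define $\ell>0$ and $\theta\colon[-\ell,0]\to[0,\pi/2]$ by
\[
 \theta'=\frac{2\Delta^2}{\mu+\Delta},\qquad\theta(-\ell)=0,\qquad\theta(0)=\frac\pi2.
\]
On $[-\ell,0]$, put
\[
 V=m=\frac{2\Delta^2}{(\mu+\Delta)^2},\qquad
 e^{i\chi}=\frac{i\cos\theta-\mu\sin\theta}\Delta,\qquad
 \zeta=e^{i\chi}\tan\frac\theta2.
\]
Let $V$, $m$, and $\zeta$ vanish for $x<-\ell$, and extend $V$ and $m$ evenly. Since $\theta'=m(\mu+\Delta)$, we have $\int m=L(\mu)=t$.

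We claim that $\zeta$ solves \eqref{e:zeta} with $k=1$, $W=m$, and $g=\mu me^{i\chi}|1-\zeta|^2/(1-\zeta)^2$. In polar form, that equation reads
\[
 \theta'=m(\mu+\cos\theta\sin\chi-\mu\sin\theta\cos\chi),\qquad
 \chi'=2+m\left(\frac{\cos\chi}{\sin\theta}-1\right).
\]
Both sides of the first equation equal $m(\mu+\Delta)$. Since $d\chi/d\theta=\mu/\Delta^2$, both sides of the second equal $2\mu/(\mu+\Delta)$. This proves the claim.

Hence $w=(1+\zeta)/(1-\zeta)$ solves $w'=i(w^2-1+V)+g$, with $w=1$ for $x\le-\ell$ and $w(0)=0$. The function \eqref{e:u} is then $C^1$, is a multiple of $e^{i|x|}$ for $|x|\ge\ell$, and obeys $(P-1)u=fm$ with $|f|=\mu|u|$. By \eqref{e:liminf} and \eqref{e:unif}, $\|K(1+i\varepsilon)\|\to1/\mu=\Phi(t)$.
\end{proof}

For instance, $\mu=1$ gives $\Phi(\pi/2)=1$ and $V=m=\frac12{\bf 1}_{|x|<\pi/2}$. In this case $u$ is a multiple of $\cos x+i$ on the support of $V$.

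\begin{proof}[Proof of \eqref{e:example}]
After rescaling, $h=1$ and $V=m=2\cdot{\bf 1}_{\ell<|x|<2\ell}$, where $\ell$ is the reciprocal of the original $h$. Because $\tan\ell=1$, the equation $(P-1)\varphi=0$ has an even real solution which is a multiple of $\cos x$ for $|x|\le\ell$ and equals $2^{-1/2}e^{2\ell-|x|}$ for $\ell\le|x|\le2\ell$. It obeys
\[
 \varphi^2+(\varphi')^2=1\ \text{ for }|x|\ge2\ell,\qquad\|\varphi\|_{L^2(m)}^2=e^{2\ell}-1.
\]
Let $u$ be an even solution of $(P-1)u=\varphi m$. By adding a multiple of $\varphi$, we can arrange that $u=Ce^{i|x|}$ for $|x|\ge2\ell$. Multiplying the equation by $\varphi$, and by $\bar u$, and integrating by parts over $[-2\ell,2\ell]$, we get
\[
 \|\varphi\|_{L^2(m)}^2=2|C|,\qquad\im\int\varphi\bar u\,m=-2|C|^2.
\]
By Cauchy--Schwarz, $\|u\|_{L^2(m)}\ge\frac12\|\varphi\|_{L^2(m)}^3$. Now \eqref{e:example} follows from \eqref{e:liminf}.
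\end{proof}

\end{document}
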